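\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Clf}{\operatorname{Clf}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Vec}{\operatorname{Vec}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

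\begin{document}

\title{An Elementary Proof of the Basic Theorems on\\ Clifford-Bianchi Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Ocal$ be an order, closed under reversal, in the rational Clifford algebra of a positive definite form in $n-1$ variables. Dupuy, Hilado, Ingalls and Logan showed that the Clifford $\SL_2$ is a spin group over $\ZZ$, that $\PSL_2(\Ocal)$ is an arithmetic lattice in $\SO_{1,n+1}(\RR)^\circ$, and that its bubbles cut out a fundamental domain with finitely many sides. We give a short proof of these results which uses no theory of algebraic or arithmetic groups. An averaging identity takes the place of the isogeny theorem, a packing of balls in a flat torus takes the place of the Borel--Harish-Chandra theorem, and a monotone subsequence takes the place of the analysis of cusps.
\end{abstract}

\tableofcontents

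\section{Introduction}

This paper concerns the \emph{Clifford-Bianchi groups} $\SL_2(\Ocal)$ of \cite{DHIL24}, which include the modular group ($n=1$) and the Bianchi groups ($n=2$). We reprove their structure theorems in full generality. The groups are defined in \S\ref{sec:defs} and the theorems are stated in \S\ref{sec:results}. Earlier proofs, and the sources of the ideas we use, are discussed in \S\ref{sec:history}.

\subsection{Clifford Matrices and Hyperbolic Space}\label{sec:defs}

Fix $n\geq1$ and a positive definite quadratic form $q\colon\ZZ^{n-1}\to\ZZ$, not necessarily diagonal. For a commutative ring $R$, the Clifford algebra $\Clf(q_R)$ is generated by $R^{n-1}$ with relations $w^2=-q(w)$. It has the parity automorphism $a\mapsto a'$, the reversal $a\mapsto a^*$, and the conjugation $\bar a=(a')^*$. Its \emph{Clifford vectors} are the elements of $\Vec(q_R)=R\oplus R^{n-1}$; they satisfy $v^*=v$ and $v\bar v=\bar vv\in R$.

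We identify $\Clf(q_\RR)$ with $\CC_n=\RR[i_1,\dots,i_{n-1}]$, where the $i_j$ anticommute and have square $-1$, and put $V_n=\Vec(q_\RR)$. The scalar part of $a\bar a$ is the squared Euclidean norm $|a|^2$. The group generated by $V_n\setminus\{0\}$ is written $\CC_n^\times$. Hyperbolic space is
\[
\Hcal^{n+1}=\{z+ri_n: z\in V_n,\ r>0\}\subset\CC_{n+1}.
\]
For $x=z+ri_n$ we write $\pi(x)=z$ and call $x_n=r$ the \emph{height}.

\begin{definition}
$\SL_2(\CC_n)$ consists of the matrices $\sm{a&b\\c&d}$ with
\begin{equation}\label{eq:short}
a,b,c,d\in\CC_n^\times\cup\{0\},\qquad ad^*-bc^*=1,\qquad ab^*,cd^*\in V_n.
\end{equation}
For a commutative ring $R$, the set $\SL_2(\Clf_q)(R)$ consists of the matrices over $\Clf(q_R)$ which satisfy, for all $v\in\Vec(q_R)$,
\begin{gather}
ad^*-bc^*=1,\qquad ab^*=ba^*,\qquad cd^*=dc^*,\label{eq:long1}\\
\begin{gathered}
a\bar a,\ \ b\bar b,\ \ c\bar c,\ \ d\bar d,\ \ av\bar b+b\bar v\bar a,\ \ cv\bar d+d\bar v\bar c\ \in R,\\
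a\bar c,\ \ b\bar d,\ \ av\bar d+b\bar v\bar c\ \in\Vec(q_R).
\end{gathered}\label{eq:long2}
\end{gather}
\end{definition}

Put $Q=x^2-yz+q$. The group $\Spin_Q(R)$ consists of the $u$ in the even algebra $\Clf(Q_R)_+$ with $uu^*=1$ and $uR^{n+2}u^*\subset R^{n+2}$.\footnote{The definition in \cite{DHIL24} also asks that $u\bar u\in R$ and $u\Vec(Q_R)u^*\subset\Vec(Q_R)$. Both follow, since $\bar u=u^*$.}

Throughout, $\Ocal$ is any order in $\Clf(q_\QQ)$ with $\Ocal^*=\Ocal$, and
\[
\SL_2(\Ocal)=\SL_2(\CC_n)\cap M_2(\Ocal),\qquad \Gamma=\PSL_2(\Ocal)=\SL_2(\Ocal)/\{\pm1\}.
\]

\subsection{Arithmeticity and Fundamental Domains}\label{sec:results}

The following three theorems contain the four theorems in the introduction of \cite{DHIL24}, together with the finiteness theorem of \cite[\S7]{DHIL24}.

\begin{theorem}[Representability and Spin Isomorphism, \S\S\ref{sec:spin}--\ref{sec:action}]\label{thm:spin}
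The functor $R\mapsto\Clf(q_R)$ is a ring scheme over $\ZZ$. The functor $\SL_2(\Clf_q)$ is an affine group scheme over $\ZZ$, isomorphic to $\Spin_Q$, and its group of real points is $\SL_2(\CC_n)$.
\end{theorem}

\begin{theorem}[Arithmeticity, \S\S\ref{sec:action}--\ref{sec:volume}]\label{thm:arith}
The action $x\mapsto(ax+b)(cx+d)^{-1}$ on $\Hcal^{n+1}$ identifies $\PSL_2(\CC_n)$ with $\SO_Q(\RR)^\circ\cong\SO_{1,n+1}(\RR)^\circ$. The image of $\Gamma$ is commensurable with $\SO_Q(\ZZ)$, so $\Gamma$ is arithmetic. The group $\Gamma$ and its orbits are discrete, and $\Gamma\backslash\Hcal^{n+1}$ has finite volume.
\end{theorem}

An element $\sm{a&b\\c&d}\in\SL_2(\Ocal)$ with $c\ne0$ has a \emph{bubble}, the hemisphere $|x+c^{-1}d|=1/|c|$. The \emph{bubble domain} $B$ is the set of points of $\Hcal^{n+1}$ on or outside every bubble, and $B^\circ$ is its interior. An \emph{open fundamental domain} is an open set whose translates by distinct group elements are disjoint and have closures covering the space. Let $\Gamma_\infty$ be the stabilizer of $\infty$.

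\begin{theorem}[Fundamental Domain, \S\ref{sec:domain}]\label{thm:domain}
Let $F\subset V_n$ be the interior of a compact convex polytope, and suppose it is an open fundamental domain for $\Gamma_\infty$. Put $D=B^\circ\cap\pi^{-1}(F)$.
\begin{enumerate}
\item $D$ is an open fundamental domain for $\Gamma$, and $\overline D=B\cap\pi^{-1}(\overline F)$.
\item The tiles $\gamma\overline D$ are locally finite. Only finitely many tiles and finitely many bubbles meet $\overline D$, and $\overline D$ is a convex polyhedron with finitely many sides.
\end{enumerate}
\end{theorem}

The proof lets $\Gamma$ act on a Lorentzian lattice $L$ of Hermitian matrices. One application of the pigeonhole principle shows that $\Gamma$ has finite index in $\Orth(L)$. A second shows that the translates of one cone, spanned by finitely many vectors of $L$, cover hyperbolic space. Finite volume and finite-sidedness are both read off from that cone.

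We assume only the following textbook facts, besides linear algebra and elementary convexity. The Clifford algebra of a free module has the usual universal property and monomial basis \cite[Ch.~IV]{Knu91}. The half-space, hyperboloid and Klein models are isometric; their isometry group is the group of Lorentz transformations preserving a sheet of the hyperboloid; it is generated by reflections in hyperplanes; and the stabilizer of $\infty$ consists of the Euclidean similarities of the half-space \cite[Chs.~3, 4, 6]{Rat19}.

\subsection{Previous Work}\label{sec:history}

The group $\SL_2(\CC_n)$ and its action are due to Vahlen, Maass and Ahlfors; see \cite{Ahl85}. The results of \S\ref{sec:action} are theirs, and we include proofs for completeness. Elstrodt, Grunewald and Mennicke proved the spin isomorphism over fields \cite{EGM87} and developed the Hermitian model \cite{EGM88}. For extensions see \cite{McI16,Zem22} and, over $\ZZ$, \cite{DHIL24}. The last three papers compose two periodicity isomorphisms. We instead write down a single representation, modelled on the chiral form of the Dirac matrices.

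Arithmeticity appears in \cite{MWW89} for $\ZZ[i_1,\dots,i_{n-1}]$, and in \cite{EGM88} for general $\Ocal$, where it is observed that $\SL_2(\Ocal)$ is the stabilizer of $\Ocal^2$. These arguments are brief because they quote the general theory. Passing from $\Spin$ to $\SO$ uses the theorem that isogenies preserve arithmeticity. Finite volume uses the Borel--Harish-Chandra theorem \cite{BHC62}, whose standard proofs need Siegel sets or the nondivergence of unipotent flows; see \cite{Mor15}. The proof in \cite{DHIL24} quotes both theorems, and gets finite-sidedness from the reduction theory in \cite{EGM88} and estimates at each cusp. None of this is used below.

Our contribution is the direct route; its ingredients have the following origins. The Averaging Lemma underlies Pauli's theorem, and Shirokov \cite{Shi19} uses it to compute a spinor from a rotation. We use it to bound denominators. Majorants and bounded Gram matrices go back to Hermite and Siegel \cite{Sie40}, and the use of integrality to exclude short vectors is familiar from Mostow and Tamagawa \cite{MT62}. The Covering Theorem is a case of Ash's polyhedral reduction theory \cite[Ch.~II]{AMRT75}, which is built on Siegel sets. That such a covering forces finiteness properties is a theme of Looijenga \cite{Loo14}; our subsequence argument is the usual proof of Dickson's lemma. The domain of points of maximal height is the classical one of Bianchi, Humbert and Ford; see \cite{Swa71}.

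\section{Representability and the Spin Isomorphism}\label{sec:spin}

\subsection{Clifford-Hermitian Matrices}

Let $C=\Clf(q_R)$. The algebra $M_2(C)$ has two anti-involutions
\[
\begin{pmatrix}a&b\\c&d\end{pmatrix}^{\sharp}=\begin{pmatrix}d^*&-b^*\\-c^*&a^*\end{pmatrix},\qquad
\begin{pmatrix}a&b\\c&d\end{pmatrix}^{\dagger}=\begin{pmatrix}\bar a&\bar c\\\bar b&\bar d\end{pmatrix}.
\]
Let $E_R$ be the module of matrices $X=\sm{s&v\\\bar v&t}$ with $s,t\in R$ and $v\in\Vec(q_R)$, and put $\det X=st-v\bar v$. We identify $Q_R$ with the form $-\det$ on $E_R$. For $X\in E_R$ we have
\[
X^\dagger=X,\qquad X^\sharp\in E_R,\qquad XX^\sharp=X^\sharp X=\det X.
\]
The expressions in \eqref{eq:long2} are the contributions of $s$, $t$ and $v$ to the diagonal and upper right entries of $gXg^\dagger$. So \eqref{eq:long1} and \eqref{eq:long2} say, respectively, that
\begin{equation}\label{eq:group}
gg^\sharp=1,\qquad gE_Rg^\dagger\subset E_R.
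\end{equation}

The monomial basis makes $R\mapsto\Clf(q_R)$ an affine space with polynomial ring operations. A basis of $E_\ZZ$ extends to one of $M_2(\Clf(q))$, so \eqref{eq:group} is a finite system of polynomial equations over $\ZZ$. Its solutions are closed under products. A solution $g$ has the two-sided inverse $g^\sharp$, because $M_2(C)$ is free of finite rank. The automorphism $X\mapsto gXg^\dagger$ of $M_2(C)$ is block triangular, so its restriction to $E_R$ has unit determinant. Hence $g^{-1}$ is also a solution, and $\SL_2(\Clf_q)$ is an affine group scheme.

\subsection{The Spin Isomorphism}

Write $[X]$ for $X\in E_R$ viewed in $\Clf(Q_R)$, so that $[X]^2=\det X$.

\begin{proposition}\label{prop:spin}
There is an algebra isomorphism $\psi\colon\Clf(Q_R)_+\to M_2(C)$, natural in $R$, such that for $g=\psi(u)$ and $X,Y\in E_R$,
\[
\psi(u^*)=g^\sharp,\qquad\qquad u[X]u^*=[Y]\iff gXg^\dagger=Y.
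\]
By \eqref{eq:group}, it restricts to an isomorphism $\Spin_Q\cong\SL_2(\Clf_q)$.
\end{proposition}

\begin{proof}
By the universal property, $[X]\mapsto\sm{0&X\\X^\sharp&0}$ defines a homomorphism $\Clf(Q_R)\to M_4(C)$. It sends an even element $u$ to a block diagonal matrix $\diag(\psi(u),\chi(u))$, with
\[
\psi([X][Y])=XY^\sharp,\qquad \chi([X][Y])=X^\sharp Y.
\]
The identities $\psi(u^*)=\psi(u)^\sharp$ and $\chi(u^*)=\psi(u)^\dagger$ hold on the generators $[X][Y]$, hence for all even $u$.

Let $I\in E_R$ be the identity matrix. Then $\psi([X][I])=X$, so the image of $\psi$ contains $E_R$. Products of elements of $E_R$ give the matrix units and their multiples by Clifford vectors, so $\psi$ is onto. Both algebras are free of rank $2^{n+1}$, so $\psi$ is bijective. Finally,
\[
\psi(u[X]u^*[I])=\psi(u)X\chi(u^*)=gXg^\dagger.
\]
Since $\psi([Y][I])=Y$ and $[I]^2=1$, this gives the equivalence.
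\end{proof}

\begin{remark}
Two supplements in \cite{DHIL24} are immediate. First, if $\Ocal$ is also closed under conjugation, the argument after \eqref{eq:group} applies to $\Ocal\otimes R$, with vectors $(\Ocal\cap V_n)\otimes R$, and gives a group scheme with $\ZZ$-points $\SL_2(\Ocal)$. Second, if the polar form of $q$ has determinant $\delta$, that of $Q$ has determinant $-2\delta$, and $\delta$ is even when $n$ is even. So $Q$ is regular ($n$ even) or semiregular ($n$ odd) at exactly the primes not dividing $\delta$. For $q=\sum d_jy_j^2$ we have $\delta=2^{n-1}\prod d_j$.
\end{remark}

\subsection{The Averaging Lemma}

From now on $E=E_\RR$ and $m=n+2$. Give $E$ the symmetric bilinear form with $(X,X)=\det X$; it has one positive and $m-1$ negative squares. We view $E$ inside $\Clf(Q_\RR)$ and drop the brackets. For an orthogonal basis $e_1,\dots,e_m$ of $E$, let $e_S$ be the corresponding monomials, and let $\tau(a)$ be the coefficient of $1$ in $a$.

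\begin{lemma}[Averaging Lemma]\label{lem:avg}
For even $a$ we have $\sum_Se_Sae_S^{-1}=2^m\tau(a)$.
\end{lemma}

\begin{proof}
Let $T$ be nonempty of even size. Then $e_Se_Te_S^{-1}=\pm e_T$, and the sign is a character of $S\in(\ZZ/2)^m$. It equals $-1$ on $\{j\}$ for $j\in T$, so its sum is zero.
\end{proof}

\section{The Action on Hyperbolic Space}\label{sec:action}

Let $G=\SL_2(\Clf_q)(\RR)$ and $\rho(g)X=gXg^\dagger$. By Proposition~\ref{prop:spin}, $\rho(g)$ is conjugation by $\psi^{-1}(g)$, so it is an isometry of $E$. The standard isometry from $\Hcal^{n+1}$ to the sheet $\{\det X=1,\ t>0\}$ is
\[
P(x)=\frac1r\begin{pmatrix}|x|^2&z\\\bar z&1\end{pmatrix},\qquad x=z+ri_n.
\]

\begin{lemma}\label{lem:action}
The map $\rho$ induces $G/\{\pm1\}\cong\SO_Q(\RR)^\circ$. The resulting action on $\Hcal^{n+1}$ is
\begin{equation}\label{eq:mobius}
gx=(ax+b)(cx+d)^{-1},\qquad (gx)_n=x_n/|cx+d|^2.
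\end{equation}
\end{lemma}

\begin{proof}
Let $J=\sm{0&-1\\1&0}$. Over $\CC_{n+1}$ we have $\sm{x\\1}\sm{\bar x&1}=r(P(x)-Ji_n)$. Since $i_na=a'i_n$ for $a\in\CC_n$, we also have $gJi_ng^\dagger=gg^\sharp Ji_n=Ji_n$. Therefore
\[
\begin{pmatrix}ax+b\\cx+d\end{pmatrix}
\begin{pmatrix}\overline{ax+b}&\overline{cx+d}\end{pmatrix}
=r\bigl(\rho(g)P(x)-Ji_n\bigr).
\]
The lower right entry is real, hence equals $|cx+d|^2\geq0$. So $\rho(g)P(x)=P(y)$ for some $y\in\Hcal^{n+1}$. The right column now reads $\sm{ax+b\\cx+d}\overline{(cx+d)}=(r/y_n)\sm{y\\1}$, which gives \eqref{eq:mobius}.

Conjugation by $\psi^{-1}(g)$ multiplies $e_1\cdots e_m$ by $\det\rho(g)$. Even elements commute with $e_1\cdots e_m$, so $\det\rho(g)=1$ and $\rho(g)\in\SO_Q(\RR)^\circ$. Conversely, an element of $\SO_Q(\RR)^\circ$ is a product of an even number of reflections $Y\mapsto-X_jYX_j^{-1}$ with $(X_j,X_j)=-1$, and the Clifford product of the $X_j$ lifts it to $\Spin_Q(\RR)$. The kernel consists of scalars by Lemma~\ref{lem:avg}, so it is $\{\pm1\}$.
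\end{proof}

The next lemma matches the two definitions over $\RR$ and completes the proof of Theorem~\ref{thm:spin}.

\begin{lemma}\label{lem:vahlen}
$G=\SL_2(\CC_n)$. If an element has bottom row $(c,d)$ with $c\ne0$, then $c^{-1}d\in V_n$.
\end{lemma}

\begin{proof}
For nonzero $v\in V_n$, the reflection of $V_n$ in $v^\perp$ is $r_v(z)=-v\bar zv/|v|^2$. Thus $vzv=|v|^2r_vr_1(z)$, and the maps $z\mapsto\alpha z\alpha^*$ with $\alpha\in\CC_n^\times$ are exactly the orientation-preserving linear similarities of $V_n$.

Put $T_v=\sm{1&v\\0&1}$ and $U_\alpha=\diag(\alpha,\alpha^{*-1})$. The matrices $J$, $T_v$ and $U_v$ satisfy \eqref{eq:long1} and \eqref{eq:long2}, so they and all $U_\alpha$ lie in $G$. The $T_yU_\alpha$ give all orientation-preserving isometries fixing $\infty$, and $T_yJ$ sends $\infty$ to $y$. So by Lemma~\ref{lem:action}, $G$ consists of the matrices
\[
T_yU_\alpha=\begin{pmatrix}\alpha&y\alpha^{*-1}\\0&\alpha^{*-1}\end{pmatrix},\qquad
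T_yJU_\alpha T_v=\begin{pmatrix}y\alpha&y\alpha v-\alpha^{*-1}\\\alpha&\alpha v\end{pmatrix}
\]
with $y,v\in V_n$ and $\alpha\in\CC_n^\times$. The first kind clearly satisfies \eqref{eq:short}. For the second put $w=\alpha v\alpha^*\in V_n$. Then $cd^*=w$, $ab^*=ywy-y$, and $b=(yw-1)\alpha^{*-1}$, where $yw-1=y(w-y^{-1})$ if $y\ne0$. So \eqref{eq:short} holds again.

Conversely, assume \eqref{eq:short}. If $c=0$, the matrix is $T_{ba^*}U_a$. Otherwise $v=c^{-1}d=c^{-1}(dc^*)c^{*-1}$ lies in $V_n$, and $ad^*-bc^*=1$ gives $b=av-c^{*-1}$. Then $y=ac^{-1}=ava^*-ab^*$ lies in $V_n$, and the matrix is $T_yJU_cT_v$.
\end{proof}

Since $g^{-1}=g^\sharp$ and $\Ocal^*=\Ocal$, the set $\SL_2(\Ocal)$ is a group. We now identify $\Hcal^{n+1}$ with its image under $P$, and $\Gamma$ with its image under $\rho$.

\section{Arithmeticity of $\PSL_2(\Ocal)$}\label{sec:arith}

Choose an integer $k\geq1$ with $k\Ocal\subset\Clf(q)$ and $k\Clf(q)\subset\Ocal$. Then $\gamma E_\ZZ\subset k^{-2}E_\ZZ$ for all $\gamma\in\Gamma$. Hence
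\[
L=2k^2\sum_{\gamma\in\Gamma}\gamma E_\ZZ
\]
is a $\Gamma$-invariant lattice with $2k^2E_\ZZ\subset L\subset2E_\ZZ$. In particular $(L,L)\subset\ZZ$. Only finitely many lattices lie between $2k^2E_\ZZ$ and $E_\ZZ$, or between $L$ and $(2k^2)^{-1}L$. So the isometry groups $\Orth(L)$ and $\Orth(E_\ZZ)$ are commensurable, and arithmeticity follows from the next statement.

\begin{proposition}\label{prop:index}
$\Gamma$ has finite index in $\Orth(L)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:action} it suffices to show that the matrices $\psi(u)$, for $u\in\Spin_Q(\RR)$ with $uLu^{-1}=L$, lie in finitely many cosets of $\SL_2(\Ocal)$.

Let $A=\Clf(Q)$ be the integral Clifford algebra, and take the orthogonal basis $e_1,\dots,e_m$ inside $L$. Then $ue_Su^{-1}\in A$ for all $S$. Let $u_j$ be the coordinates of $u$ in a $\ZZ$-basis of $A_+$. The rational pairing $\tau(a^*b)$ on $A_+$ is nondegenerate, being diagonal with nonzero entries in the even monomials. So there are fixed $a_j\in A_+\otimes\QQ$ with $u_j=\tau(u^*a_j)=\tau(u^{-1}a_j)$. Apply the Averaging Lemma to $u^{-1}a_j$ and multiply on the left by $u$:
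\[
u_j\,u=\sum_S(ue_Su^{-1})\cdot2^{-m}a_je_S^{-1}.
\]
Let $N$ be a common denominator of the elements $2^{-m}a_je_S^{-1}$. It does not depend on $u$, and $Nu_iu_j\in\ZZ$ for all $i,j$.

In particular the $u_j$ have rational ratios, so $u=v/\sqrt\ell$ with $v\in A_+$ primitive and $\ell>0$. Here $\ell=vv^*\in A\cap\RR=\ZZ$. The products $v_iv_j$ have greatest common divisor $1$, so $\ell$ divides $N$. Thus the pair $(\ell,\ v\bmod kN)$ takes finitely many values. If $u=v/\sqrt\ell$ and $\tilde u=\tilde v/\sqrt\ell$ give the same pair, then
\[
u\tilde u^{-1}=\frac{v\tilde v^*}{\ell}=1+\frac{(v-\tilde v)\tilde v^*}{\ell}\in1+kA_+ .
\]
So $\psi(u\tilde u^{-1})\in1+kM_2(\Clf(q))\subset M_2(\Ocal)$, and $\psi(u)$, $\psi(\tilde u)$ lie in the same coset.
\end{proof}

\section{Discreteness and Finite Covolume}\label{sec:volume}

\subsection{Majorants}

Let $\Ccal\subset E$ be the closed cone over $\Hcal^{n+1}$. Vectors of $\Ccal$ have nonnegative inner products, and orthogonal isotropic vectors of $E$ are proportional. For $p\in\Hcal^{n+1}$ define the \emph{majorant}
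\[
\|v\|_p^2=2(v,p)^2-(v,v).
\]
In an orthonormal basis beginning with $p$, this is the standard Euclidean norm. Hence the covolume of $L$ for $\|\cdot\|_p$ does not depend on $p$, and
\begin{equation}\label{eq:cs}
|(v,w)|\le\|v\|_p\|w\|_p .
\end{equation}
For $p$ in a compact set $\Omega\subset\Hcal^{n+1}$ these norms are uniformly equivalent. This has two consequences.
\begin{itemize}
\item[(F1)] For each $c$, only finitely many $v\in L\cap\Ccal$ have $(v,p)\le c$ for some $p\in\Omega$. Indeed, $\|v\|_p\le\sqrt2\,(v,p)$ on $\Ccal$.
\item[(F2)] For each $x\in\Hcal^{n+1}$, only finitely many $\gamma\in\Gamma$ have $\gamma x\in\Omega$. Indeed, $\|\gamma v\|_{\gamma x}=\|v\|_x$ bounds the image of a basis of $L$.
\end{itemize}
By (F2), $\Gamma$ and its orbits are discrete.

\subsection{The Covering Theorem}

A \emph{rational cone} is the set of nonnegative combinations of finitely many vectors of $L\cap\Ccal$. The group $\Gamma$ permutes the rational cones, and any finite union of them lies in a single one.

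\begin{theorem}[Covering Theorem]\label{thm:cover}
There is a rational cone $\Pi$ with $\Hcal^{n+1}\subset\Gamma\Pi$.
\end{theorem}

\begin{proof}
Call $p\in\Hcal^{n+1}$ \emph{thick} if $\|v\|_p\geq1$ for all nonzero $v\in L$. Let $\mu$ be the covolume of $L$ divided by the volume of a Euclidean $m$-ball of radius $1/2$. For thick $p$ put
\[
M_p=\{v\in L:\|v\|_p\le5\mu\},
\]
and let $\Pi_p$ be the rational cone spanned by $M_p\cap\Ccal$. It suffices to show that the $\Pi_p$ cover $\Hcal^{n+1}$ and form finitely many $\Gamma$-orbits. Distances and balls below refer to $\|\cdot\|_p$.

\medskip\noindent\emph{Step 1 (if $p$ is thick, every point of $E$ is within $\mu$ of $L$).}
Let $y$ be at distance $d>0$ from $L$. After a translation, $\|y\|_p=d$. By the triangle inequality, $ty/d$ is at distance $t$ from $L$ for $0\le t\le d$. So the points $jy/d$, $j=0,\dots,\lfloor d\rfloor$, are at mutual distance at least $1$ in the torus $E/L$. The open balls of radius $1/2$ around them are disjoint, and they are embedded because $p$ is thick. Comparing volumes gives $d<\lfloor d\rfloor+1\le\mu$. In particular $\mu\geq1$.

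\medskip\noindent\emph{Step 2 (if $p$ is thick, then $p\in\Pi_p$).}
Let $Z$ be the closed ball of radius $2\mu$ around $y=3\mu p$. It lies in $\Ccal$, because $2<3/\sqrt2$. Thus $Z\cap L\subset M_p\cap\Ccal$. Each closed half of $Z$ contains a ball of radius $\mu$, and hence a point of $L$. So no hyperplane strictly separates $y$ from the finite set $Z\cap L$, and $y$ lies in its convex hull.

\medskip\noindent\emph{Step 3 (the $\Pi_p$ cover the remaining points).}
Suppose $x$ is not thick, and choose a primitive $f\in L$ with $\lambda=\|f\|_x<1$. By \eqref{eq:cs} the integer $(f,f)$ is zero. We may take $f\in\Ccal$, and then $\lambda=\sqrt2\,(x,f)$. Define $p$ by
\begin{equation}\label{eq:push}
x=\lambda p+\frac{1-\lambda^2}{2(x,f)}\,f .
\end{equation}
Then $(p,p)=1$ and $(p,f)=1/\sqrt2$, so $p\in\Hcal^{n+1}$ and $\|f\|_p=1$.

The point $p$ is thick. Indeed, if $v\in L$ and $\|v\|_p<1$, then the integers $(v,v)$ and $(v,f)$ vanish by \eqref{eq:cs}. So $v$ is an integer multiple of $f$, and hence $v=0$. Now $f\in M_p\cap\Ccal$ and $p\in\Pi_p$, so \eqref{eq:push} gives $x\in\Pi_p$.

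\medskip\noindent\emph{Step 4 (there are finitely many orbits).}
The set $M_p$ generates $L$. To see this, join $0$ to $v\in L$ by steps of length at most $\mu$ and move each intermediate point to a nearest lattice point. By Step 1 the new steps have length at most $3\mu$.

Since $p$ is thick, packing balls of radius $1/2$ gives $|M_p|\le(10\mu+1)^m$. Inner products of vectors of $M_p$ are integers of absolute value at most $25\mu^2$. So, after numbering each $M_p$, only finitely many Gram matrices occur. If $M_p$ and $M_{p'}$ have the same Gram matrix, some isometry $\sigma$ of $E$ takes one to the other, because both span the nondegenerate space $E$. As both generate $L$, we have $\sigma\in\Orth(L)$. As $M_p=-M_p$, we may change the sign of $\sigma$ so that it preserves $\Ccal$, and then $\sigma\Pi_p=\Pi_{p'}$. Proposition~\ref{prop:index} finishes the proof.
\end{proof}

\subsection{Finite Volume}

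With the Covering Theorem, the following standard fact completes the proof of Theorem~\ref{thm:arith}.

\begin{lemma}
If $\Pi$ is a rational cone, then $\Pi\cap\Hcal^{n+1}$ has finite volume.
\end{lemma}

\begin{proof}
The Klein model is the unit ball of $\RR^{n+1}$ with volume density $(1-|y|^2)^{-(n+2)/2}$. There $\Pi$ becomes the convex hull of finitely many distinct points $y_i$ of the closed ball. Choose $c>0$ with $1-y_i\cdot y_j\geq c$ for $i\ne j$. If $y=\sum t_iy_i$ is a convex combination with largest coefficient $t_l$, then
\[
1-|y|^2=\sum_{i,j}t_it_j(1-y_i\cdot y_j)\geq c\Bigl(1-\sum_it_i^2\Bigr)\geq c(1-t_l)\geq\frac c2\,|y-y_l| .
\]
So the density is at most a constant times $\sum_i|y-y_i|^{-(n+2)/2}$. This is integrable on the ball, since $(n+2)/2<n+1$.
\end{proof}

\section{Fundamental Domains for $\PSL_2(\Ocal)$}\label{sec:domain}

\subsection{Bubbles as Linear Inequalities}

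Let $e=\diag(2k^2,0)\in L\cap\Ccal$, so that $(x,e)=k^2/x_n$. For $\gamma\in\Gamma$ with bottom row $(c,d)$, formula \eqref{eq:mobius} becomes
\begin{equation}\label{eq:bubble}
(x,\gamma^{-1}e)=|cx+d|^2\,(x,e).
\end{equation}
If $c\neq0$, then $|cx+d|=|c|\,|x+c^{-1}d|$ by Lemma~\ref{lem:vahlen}. So the bubble of $\gamma$ is the hyperplane $(x,\gamma^{-1}e)=(x,e)$.

We have $c=0$ exactly when $\gamma e$ is proportional to $e$. In that case $\gamma e=e$, because $\gamma$ preserves $L$ and $\Ccal$. Thus $\Gamma_\infty$ is the stabilizer of $e$. Its elements are similarities preserving heights, so they are Euclidean isometries commuting with $\pi$. Applying (F2) to $i_n$ gives:
\begin{itemize}
\item[(F3)] If $Y\subset V_n$ is bounded, only finitely many $\delta\in\Gamma_\infty$ have $\delta Y\cap\overline F\ne\emptyset$.
\end{itemize}

Call $w\in\Gamma e$ \emph{minimal at $x$} if it minimizes $(x,\cdot)$ on $\Gamma e$. Minimal vectors exist by (F1). By \eqref{eq:bubble}, $B$ is the set of points at which $e$ is minimal. The bubbles are locally finite by (F1), so $B^\circ$ is the set of points strictly outside all of them. These are the points at which $e$ is the only minimal vector.

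\begin{proof}[Proof of Theorem~\ref{thm:domain}(1)]
Increasing the height of a point of $B$ increases every $|x+c^{-1}d|$, and so moves it into $B^\circ$. Hence each point of the closed set $B\cap\pi^{-1}(\overline F)$ is a limit of points of $D$, and this set is $\overline D$.

Given $x$, choose $\gamma$ with $\gamma^{-1}e$ minimal at $x$. Then $\gamma x\in B$, and an element of $\Gamma_\infty$ moves $\gamma x$ into $\overline D$. If $x$ and $\gamma x$ both lie in $D$, then $\gamma^{-1}e$ is minimal at $x$, so $\gamma\in\Gamma_\infty$. Then $\pi(x)$ and $\gamma\pi(x)$ both lie in $F$, so $\gamma=1$.
\end{proof}

\subsection{Finiteness}

\begin{lemma}[Finiteness Lemma]\label{lem:finite}
Let $\Pi$ be a rational cone.
\begin{enumerate}
\item Only finitely many $w\in\Gamma e$ are minimal at some point of $\Pi\cap\Hcal^{n+1}$.
\item Only finitely many $\gamma\in\Gamma$ have $\gamma\Pi\cap\overline D\ne\emptyset$.
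\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let the vectors $v_i\in L\cap\Ccal$ span $\Pi$. Suppose that $w_1,w_2,\dots$ are distinct, with $w_j$ minimal at $x_j=\sum_it_{ij}v_i$, where $t_{ij}\geq0$. The numbers $(v_i,w_j)$ are nonnegative integers. Passing to a subsequence, we may assume that each of them is nondecreasing in $j$, and that $S=\{i:t_{ij}>0\}$ does not depend on $j$.

Put $v=\sum_{i\in S}v_i$. Since $(x_1,x_1)>0$ and all $(v_i,v_l)\geq0$, we have $(v,v)>0$. So $(v,w_j)\to\infty$ by (F1). For large $j$, therefore, $(v_i,w_j)\geq(v_i,w_1)$ for all $i\in S$, with at least one strict inequality. Then $(x_j,w_j)>(x_j,w_1)$, contradicting minimality.

(2) If $x\in\Pi$ and $\gamma x\in\overline D$, then $\gamma^{-1}e$ is minimal at $x$. By (1), $\gamma$ lies in one of finitely many cosets $\Gamma_\infty\gamma_j$. By (F3) it now suffices to show that $\pi(\gamma_j\Pi\cap\Hcal^{n+1})$ is bounded. In the coordinates $\sm{s&v\\\bar v&t}$ we have $\pi=v/t$. On $\Ccal$ we have $t\geq0$, and $t=0$ forces $v=0$. So some inequality $|v|\le ct$ holds on the finitely many generators of $\gamma_j\Pi$, and hence on the whole cone.
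\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domain}(2)]
Rational directions are dense, so every point of $\Hcal^{n+1}$ is interior to a rational cone. The tiles are therefore locally finite by Lemma~\ref{lem:finite}(2).

By the Covering Theorem and Lemma~\ref{lem:finite}(2), finitely many rational cones cover $\overline D$. So $\overline D$ lies in a single rational cone $\Pi$. Apply the lemma to this cone. Part (2) shows that only finitely many $\gamma$ have $\gamma\overline D\cap\overline D\ne\emptyset$. Part (1) gives a finite list $w_1,\dots,w_l$ of minimal vectors. Every bubble meeting $\overline D$ is one of the hyperplanes $(x,w_j)=(x,e)$, and
\[
\overline D=\Pi\cap\pi^{-1}(\overline F)\cap\{x:(x,w_j)\geq(x,e)\text{ for }j=1,\dots,l\}.
\]
In $\Hcal^{n+1}$, each of the three sets on the right is a finite intersection of closed half-spaces. So $\overline D$ is a convex polyhedron with finitely many sides.
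\end{proof}

\end{document}
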